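\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{A short proof of the error bound for local polynomial regression with functional covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jirak, Kneip, Meister and Pahl have bounded the pointwise error of a local polynomial estimator whose covariates lie in an infinite-dimensional Hilbert space. We give a short, self-contained proof of their theorem. Instead of comparing the empirical moment matrix with its expectation, we add one observation at a time and solve a scalar recursion. Under the same assumptions, the argument bounds the mean squared error for every sample size, and it does so with a smaller power of the projection dimension. Polynomial convergence rates for supersmooth regression functions follow, with a better exponent and under weaker decay of the covariates.
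\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent and identically distributed pairs with
\begin{equation} \label{eq:model}
Y_j = g(X_j)+\varepsilon_j\,, \qquad E(\varepsilon_j\mid X_j)=0\,, \qquad E(\varepsilon_j^2\mid X_j)\leq\sigma^2\,,
\end{equation}
where $X_j$ is a Borel random element of $L_2([0,1])$ and $\sigma^2$ is a constant. The quantity to be estimated is the value of the real functional $g$ at a given curve $x$.

When $g$ is linear, polynomial rates are classical, see e.g.~\cite{HH07}. Without such structure one may use kernel estimators \cite{FV06} or local linear estimators \cite{FN22}, but finite smoothness of $g$ generally permits only sub-polynomial rates \cite{M12,M16}. Jirak, Kneip, Meister and Pahl \cite{JKMP25} fit a penalized polynomial of degree less than $K$ in the first $J$ coordinates of $X_j-x$. Their main result, Theorem 3.1 in \cite{JKMP25}, bounds the error in probability with explicit dependence on $J$ and $K$. It leads to polynomial rates when $g$ is supersmooth.

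The only earlier proof that we know is the original one. It is organized around the inverse of the population moment matrix. One entry of this inverse is identified by a projection in an auxiliary Hilbert space and then estimated. The estimate is transferred to the empirical matrix by a second-order expansion of the matrix inverse and a variance calculation for a sum of random matrices. Finally, four error terms are bounded separately.

The proof given here needs neither the population matrix, nor the projection, nor the expansion and its variance calculation. One application of the Cauchy--Schwarz inequality reduces the entire error to a single number $h_n$, a diagonal entry of the inverse of the penalized empirical matrix. A further observation lowers $h_n$ by at least a fixed multiple of the square of a polynomial, and the constant coefficient of that polynomial is $h_n$ itself. This gives a recursion of the form
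$$ E h_{n+1} \leq E h_n - c\,(E h_n)^2\,, $$
and hence $Eh_n\leq 1/(cn)$. The monotonicity of $h_n$ also decouples it from the approximation errors. We therefore obtain a bound in mean square and not only in probability.

Several ingredients are borrowed. From \cite{JKMP25} we keep the Taylor approximation, the two uses of the multinomial theorem, and the idea of factorizing a polynomial along rays before applying Jensen's inequality. All of these steps are proved below. A rescaling in the last one replaces the factor $J^{(8c_1+2)(K-1)}$ of \cite{JKMP25}, where $c_1$ is a constant of the design, by $J^{2(K-1)}$. Rank-one updates were averaged by Sollich and Halees \cite{SH02} to approximate learning curves in Gaussian process regression. Mourtada and Rosasco \cite{MR22} combined such updates with exchangeability and operator convexity to bound the prediction risk of ridge regression in a well-specified linear model; their note is the closest to ours in method. Solving the recursion by taking reciprocals is familiar from the analysis of gradient descent, see \cite{N04}.

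Section \ref{Meth} recalls the estimator. Section \ref{GUB} states the error bound and deduces the theorem of \cite{JKMP25} from it, and Section \ref{PCR} gives the resulting rates. All proofs are collected in Section \ref{Proofs}.

\section{Methodology} \label{Meth}

Fix an orthonormal basis $\{\varphi_l\}_{l\geq1}$ of $L_2([0,1])$ and integers $J,K\geq1$. Let ${\cal N}$ be the ball with centre $x$ and radius $\delta\in(0,1)$, and suppose that $p:=P[X_1\in{\cal N}]>0$. We write
$$ X_j^*:=X_j-x\,, \qquad T_j:=\big(\langle X_j^*,\varphi_l\rangle\big)_{l\leq J}\in\mathbb{R}^J\,. $$
Let ${\cal K}$ be the set of all ${\bf k}\in\mathbb{N}_0^J$ with $|{\bf k}|:=k_1+\cdots+k_J<K$, and put $m_{\bf k}:=|{\bf k}|!/(k_1!\cdots k_J!)$. With the vector of monomials $\xi(t):=(t_1^{k_1}\cdots t_J^{k_J})_{{\bf k}\in{\cal K}}$, define
$$ Z_j:=1_{\cal N}(X_j)\,\xi(T_j)\,, \qquad {\cal S}:=\mathrm{diag}(1/m_{\bf k})_{{\bf k}\in{\cal K}}\,, \qquad A_i:={\cal S}+\sum_{j=1}^i Z_jZ_j^\top\,, $$
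for $0\leq i\leq n$. The estimator of \cite{JKMP25} is the intercept of the ridge regression of the $Y_j$ on the $Z_j$ with penalty matrix ${\cal S}$, that is,
\begin{equation} \label{eq:hatg}
\hat g(x):={\bf e}_0^\top A_n^{-1}\sum_{j=1}^n Z_jY_j\,,
\end{equation}
where ${\bf e}_0$ is the unit vector belonging to ${\bf k}=0$. On the event $X_j\in{\cal N}$ the Euclidean norm $|T_j|$ is at most $\delta$. The multinomial theorem therefore gives
\begin{equation} \label{eq:lev}
1+Z_j^\top{\cal S}^{-1}Z_j \,=\, 1+1_{\cal N}(X_j)\sum_{k=0}^{K-1}|T_j|^{2k} \,\leq\, \frac{2-\delta^2}{1-\delta^2} \,=:\, C_\delta\,.
\end{equation}

Suppose that $g$ has $\beta$ Fr\'echet derivatives on ${\cal N}$, where $1\leq\beta\leq K$. The $k$th derivative at $y$ is a symmetric $k$-linear form $g^{(k)}(y;\cdot)$, and $\|g^{(k)}(y;\cdot)\|$ is the supremum of its modulus over $k$-tuples of unit vectors. As in \cite{JKMP25}, we require that
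\begin{equation} \label{eq:c3}
\sum_{k=1}^{\beta-1}\frac{\delta^{k-1}}{(k-1)!}\,\|g^{(k)}(x;\cdot)\| \,\leq\, c_3
\end{equation}
for a constant $c_3$. (The sum runs up to $K-1$ there; the additional terms are not needed.) Let $\Gamma_{\cal N}:=E(X_1^*\otimes X_1^*\mid X_1\in{\cal N})$. The costs of penalizing, of discarding coordinates and of truncating the Taylor expansion are measured, respectively, by
\begin{gather*}
b_1:=\sum_{k=0}^{\beta-1}\frac{J^k}{k!^2}\,\|g^{(k)}(x;\cdot)\|^2\,, \qquad
b_2:=\sum_{l>J}\langle\varphi_l,\Gamma_{\cal N}\varphi_l\rangle\,, \\
b_3:=\frac{\delta^{2\beta}}{\beta!^2}\,\sup_{y\in{\cal N}}\|g^{(\beta)}(y;\cdot)\|^2\,.
\end{gather*}

\begin{lem} \label{L:Taylor}
Under (\ref{eq:c3}) there is a deterministic vector $G\in\mathbb{R}^{\cal K}$ such that, with $r_j:=1_{\cal N}(X_j)g(X_j)-Z_j^\top G$,
$$ {\bf e}_0^\top G=g(x)\,, \qquad G^\top{\cal S}G\leq b_1\,, \qquad Er_1^2\leq 2p\,(c_3^2\,b_2+b_3)\,. $$
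\end{lem}

\section{General Upper Bound} \label{GUB}

Choose any norm $\|\cdot\|_\lambda$ on $\mathbb{R}^J$ and write $T_1=R\,\Theta$ with $R:=\|T_1\|_\lambda$. Let $P_{\cal N}:=P[\,\cdot\mid X_1\in{\cal N}]$. The assumption on the design is that, under $P_{\cal N}$, the radius $R$ has a conditional Lebesgue density $f(\cdot\mid\Theta)$ on $(0,\infty)$ given the direction $\Theta$, and that
\begin{equation} \label{eq:design}
P_{\cal N}\Big[\sup_{t>0}\,t\,f(t\mid\Theta)\leq c_1J\Big] \,\geq\, 1/c_2
\end{equation}
for positive constants $c_1$ and $c_2$. By Bayes' formula, $f$ is the density called $p_{J,\delta}$ in \cite{JKMP25}, so (\ref{eq:design}) is condition (3.4) of that paper. Put
$$ L:=e^{\pi^2c_1/4}\,J\,, \qquad U:=c_2\,L^{2(K-1)}/p\,. $$
Since (\ref{eq:design}) forces $c_2\geq1$, we have $U\geq1$.

The design condition is used only once, to control the constant coefficient of a polynomial by its mean square.

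\begin{lem} \label{L:poly}
Under (\ref{eq:design}), every $v\in\mathbb{R}^{\cal K}$ satisfies $\;({\bf e}_0^\top v)^2\leq U\cdot E(v^\top Z_1)^2$.
\end{lem}

Applying this inequality to $v=A_i^{-1}{\bf e}_0$ and to the next observation produces the recursion described in the introduction.

\begin{lem} \label{L:rec}
The sequence $h_i:={\bf e}_0^\top A_i^{-1}{\bf e}_0$ is non-increasing. Under (\ref{eq:design}),
$$ Eh_i\leq C_\delta\,U/(i+1)\,, \qquad 0\leq i\leq n\,. $$
\end{lem}

Given the covariates, the mean squared error of $\hat g(x)$ turns out to be at most $h_n\,(\sigma^2+G^\top{\cal S}G+\sum_j r_j^2)$. The lemmas then yield the main result.

\begin{theo} \label{T:main}
Let $g$ have $\beta$ Fr\'echet derivatives on ${\cal N}$, where $1\leq\beta\leq K$, and let (\ref{eq:c3}) and (\ref{eq:design}) hold. Then, for every $n\geq1$,
\begin{equation} \label{eq:main}
E|\hat g(x)-g(x)|^2 \,\leq\, c_2\,C_\delta\; e^{\pi^2c_1(K-1)/2}\,J^{2(K-1)}\,\Big\{\frac{\sigma^2+b_1}{np}+2c_3^2\,b_2+2b_3\Big\}\,.
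\end{equation}
\end{theo}

To recover the original statement, keep $c_1,c_2,c_3$ fixed and let $J$, $K$, $\beta$ and $\delta$ depend on $n$ in any way such that $\delta$ stays below some constant smaller than $1$. Then $C_\delta$ is bounded. As $\pi^2/2<8$, Markov's inequality turns (\ref{eq:main}) into
$$ |\hat g(x)-g(x)|^2 = {\cal O}_P\Big(e^{8c_1(K-1)}\,J^{(8c_1+2)(K-1)}\,\Big\{\frac{\sigma^2+b_1}{n\,P[X_1\in{\cal N}]}+b_2+b_3\Big\}\Big)\,, $$
uniformly in $g$. This is Theorem 3.1 of \cite{JKMP25}.

\section{Polynomial Convergence Rates} \label{PCR}

We now adopt the supersmooth setting of \cite[Section 4]{JKMP25}. The radius $\delta$ is fixed, $p$ is bounded away from zero, and (\ref{eq:design}) holds with constants independent of $J$. Moreover, for positive constants $C_0,C_1,C_2$ and $\gamma$,
\begin{equation} \label{eq:super}
\sup_{k\geq0}\,\sup_{y\in{\cal N}}\|g^{(k)}(y;\cdot)\|\leq C_0\,, \qquad
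\sum_{l=1}^\infty\exp(C_1l^\gamma)\,\langle\varphi_l,\Gamma_{\cal N}\varphi_l\rangle\leq C_2\,.
\end{equation}
Gaussian covariates that meet these conditions are exhibited in Propositions 3.1 and 3.2 of \cite{JKMP25}. Those examples are not used in our proofs.

\begin{cor} \label{C:rate}
In this setting, let $1/\gamma<D_0<1$ and $D_1\geq1/2$, and choose
$$ J\asymp(\log n)^{D_0}\,, \qquad K=\lfloor D_1(\log n)/\log\log n\rfloor\,. $$
Then, uniformly over all $g$ that satisfy (\ref{eq:super}),
$$ E|\hat g(x)-g(x)|^2\leq n^{-1+2D_0D_1+o(1)}\,. $$
In particular, if $\gamma>1$, the rate $n^{-\kappa}$ is attainable for every $\kappa<1-1/\gamma$.
\end{cor}

For comparison, the calculation in \cite{JKMP25} gives ${\cal O}_P(n^{-\kappa})$ for $0<\kappa<1-(8c_1+3)D_0D_1$, provided that $\gamma D_0>1$ and $2D_1\{1-(4c_1+1)D_0\}>1$. (We have corrected two misprints: a sign in its condition (4.6) and the direction of the inequality for $\kappa$.) These requirements imply $1/\gamma<D_0<1$ and $D_1>1/2$, so Corollary \ref{C:rate} contains that result. They can be met only if $\gamma>8c_1+5/2$, whereas $\gamma>1$ suffices here.

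\section{Proofs} \label{Proofs}

\begin{proof}[Proof of Lemma \ref{L:Taylor}]
Let $Q(u):=\sum_{k<\beta}g^{(k)}(x;u,\ldots,u)/k!$, and let $\Pi$ be the orthogonal projection onto the span of $\varphi_1,\ldots,\varphi_J$. Define $G$ by the polynomial identity $Q(\sum_{l\leq J}t_l\varphi_l)=\xi(t)^\top G$. Then $G_0=g(x)$ and $G_{\bf k}=0$ for $|{\bf k}|\geq\beta$. For $|{\bf k}|=k<\beta$, multilinearity gives $|G_{\bf k}|\leq m_{\bf k}\|g^{(k)}(x;\cdot)\|/k!$. Since $\sum_{|{\bf k}|=k}m_{\bf k}=J^k$, we get $G^\top{\cal S}G=\sum_{\bf k}G_{\bf k}^2/m_{\bf k}\leq b_1$.

By (\ref{eq:c3}), the derivative of $Q$ has norm at most $c_3$ on the ball $\|u\|\leq\delta$. On the event $X_1\in{\cal N}$, Taylor's theorem and the mean value theorem thus give
$$ |r_1| \,\leq\, |g(X_1)-Q(X_1^*)|+|Q(X_1^*)-Q(\Pi X_1^*)| \,\leq\, b_3^{1/2}+c_3\,\|X_1^*-\Pi X_1^*\|\,. $$
Off this event $r_1=0$. The last claim follows because $\|X_1^*-\Pi X_1^*\|^2$ has mean $b_2$ under $P_{\cal N}$.
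\end{proof}

\begin{proof}[Proof of Lemma \ref{L:poly}]
By homogeneity we may assume that ${\bf e}_0^\top v=1$. Fix a direction $\theta$ with $f(t\mid\theta)\leq c_1J/t$ for all $t>0$, and let $E_\theta$ denote expectation under $P_{\cal N}$ given $\Theta=\theta$. The univariate polynomial $q(t):=v^\top\xi(t\theta)$ has degree less than $K$, and $q(0)=1$. If $\zeta_1,\ldots,\zeta_d$, $d\leq K-1$, are its complex roots, then
$$ |q(R)|=\prod_{k=1}^d|1-R/\zeta_k|\geq\prod_{k=1}^d\big|1-R/|\zeta_k|\big|\,. $$
For any $\rho>0$, we drop the positive part of the integrand and substitute $t=\rho(1\pm s/J)$ to find
\begin{align*}
E_\theta\log\big(J\,|1-R/\rho|\big) & \,\geq\, c_1J\int_{\rho(1-1/J)}^{\rho(1+1/J)}\log\big(J\,|1-t/\rho|\big)\,\frac{dt}{t} \\
& \,=\, 2c_1\int_0^1\frac{\log s}{1-s^2/J^2}\,ds \,\geq\, 2c_1\int_0^1\frac{\log s}{1-s^2}\,ds \,=\, -\frac{\pi^2c_1}{4}\,.
\end{align*}
In other words, $E_\theta\log|1-R/\rho|\geq-\log L$. As $L\geq1$, Jensen's inequality gives
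$$ E_\theta\,q(R)^2\geq\exp\big(2E_\theta\log|q(R)|\big)\geq L^{-2(K-1)}\,. $$
By (\ref{eq:design}), such directions have $P_{\cal N}$-probability at least $1/c_2$. Hence $E(v^\top Z_1)^2\geq(p/c_2)\,L^{-2(K-1)}=1/U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:rec}]
Put $v_i:=A_i^{-1}{\bf e}_0$, so that ${\bf e}_0^\top v_i=h_i>0$. For positive definite $A$, the Sherman--Morrison formula reads $(A+zz^\top)^{-1}=A^{-1}-A^{-1}zz^\top A^{-1}/(1+z^\top A^{-1}z)$. Together with $A_i^{-1}\preceq{\cal S}^{-1}$ and (\ref{eq:lev}), it shows that
$$ h_i-h_{i+1} \,=\, \frac{(v_i^\top Z_{i+1})^2}{1+Z_{i+1}^\top A_i^{-1}Z_{i+1}} \,\geq\, \frac{(v_i^\top Z_{i+1})^2}{C_\delta} \,\geq\, 0\,. $$
Since $Z_{i+1}$ is independent of $v_i$, Lemma \ref{L:poly} applies conditionally on $v_i$. With $a_i:=Eh_i$ we obtain
$$ C_\delta\,U\,(a_i-a_{i+1}) \,\geq\, Eh_i^2 \,\geq\, a_i^2 \,\geq\, a_i\,a_{i+1}\,. $$
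Thus $1/a_i$ increases by at least $1/(C_\delta U)$ at each step. It starts from $1/a_0=1\geq1/(C_\delta U)$, so $1/a_i\geq(i+1)/(C_\delta U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $v:=A_n^{-1}{\bf e}_0$ and $w_j:=v^\top Z_j$. Then $\hat g(x)=\sum_jw_jY_j$, and the equation $A_nv={\bf e}_0$ gives
\begin{equation} \label{eq:weights}
\sum_{j=1}^n w_jZ_j={\bf e}_0-{\cal S}v\,, \qquad \sum_{j=1}^n w_j^2+v^\top{\cal S}v=h_n\,.
\end{equation}
Take $G$ and $r_j$ from Lemma \ref{L:Taylor}. As $w_j=0$ unless $X_j\in{\cal N}$, we have $w_jY_j=w_j(Z_j^\top G+r_j+\varepsilon_j)$. By the first identity in (\ref{eq:weights}),
$$ \hat g(x)-g(x)=\sum_{j=1}^n w_j\varepsilon_j+\Big(\sum_{j=1}^n w_jr_j-v^\top{\cal S}G\Big)\,. $$
Now use the second identity. Given $X_1,\ldots,X_n$, the first sum is centered with variance at most $\sigma^2h_n$. The bracket is a function of the covariates, and by the Cauchy--Schwarz inequality its square is at most $h_n(\sum_jr_j^2+G^\top{\cal S}G)$. Therefore
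\begin{align*}
E|\hat g(x)-g(x)|^2 & \,\leq\, E\Big[h_n\Big(\sigma^2+b_1+\sum_{j=1}^n r_j^2\Big)\Big] \,=\, E\big[h_n\,(\sigma^2+b_1+n\,r_n^2)\big] \\
& \,\leq\, Eh_{n-1}\cdot\big(\sigma^2+b_1+n\,Er_1^2\big)\,.
\end{align*}
The equality holds because $h_n$ is symmetric in the observations. The last step holds because $h_n\leq h_{n-1}$ and $h_{n-1}$ is independent of $r_n$. Inserting $Eh_{n-1}\leq C_\delta U/n$ from Lemma \ref{L:rec} and $Er_1^2\leq2p\,(c_3^2b_2+b_3)$ from Lemma \ref{L:Taylor} gives (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
Apply Theorem \ref{T:main} with $\beta=K$ and $c_3=e\,C_0$. The factor in front of the braces in (\ref{eq:main}) is $n^{2D_0D_1+o(1)}$, since $K=o(\log n)$ and $K\log J=(D_0D_1+o(1))\log n$. From $D_0<1$, $\gamma D_0>1$ and $\log K!=(D_1+o(1))\log n$ we get, in turn,
\begin{gather*}
b_1\leq C_0^2\Big(\sum_{k\geq0}\frac{J^{k/2}}{k!}\Big)^2=C_0^2\,e^{2\sqrt J}=n^{o(1)}\,, \\
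b_2\leq C_2\,e^{-C_1J^\gamma}={\cal O}(1/n)\,, \qquad b_3\leq C_0^2/K!^2=n^{-2D_1+o(1)}\,.
\end{gather*}
As $D_1\geq1/2$, the braces are at most $n^{-1+o(1)}$. For the final assertion, take $D_1=1/2$ and $D_0$ close to $1/\gamma$.
\end{proof}

\end{document}
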